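\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sproposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal tori and trace forms]{On maximal tori of groups of type $G_2$ and trace forms}
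\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Beli, Gille and Lee showed that a variety of embeddings of a maximal torus in a group of type $G_2$ can have a quadratic point and a cubic point without having a rational point. We give an elementary proof in all characteristics, by counting dimensions in an octonion algebra. The same lemma leads to short proofs of their embedding criterion and of their Hasse principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Maximal tori of classical groups are usually studied through the natural representation: a torus turns the underlying space into a module over an \'etale algebra, and the invariant form into a trace form. See Brusamarello, Chuard-Koulmann and Morales \cite{BCM} and Bayer-Fluckiger \cite{Ba} for orthogonal groups. We apply this point of view to the theorem of Beli, Gille and Lee on groups of type $G_2$ \cite{BGL}.

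Let $k$ be a field, $k_s$ a separable closure and $\Gamma_k=\Gal(k_s/k)$. Let $C$ be an octonion $k$-algebra with norm $N_C$, and put $G=\Aut(C)$. The action of $\Gamma_k$ on the roots of a maximal $k$-torus of $G$ is recorded by its \emph{type}, a couple $(k',l)$ formed by a quadratic and a cubic \'etale $k$-algebra. One asks which types occur in $G$. A given type occurs exactly when a certain homogeneous space $X$ under $G$ has a rational point. This links the problem to a question of Totaro \cite[question 0.2]{To}, which in degree one reads as follows.

\medskip

{\it Must a homogeneous space of a smooth connected affine group have a rational point as soon as it has a zero-cycle of degree one?}

\medskip

The answer is yes for torsors under groups of type $G_2$ (Garibaldi and Hoffmann \cite{GH}), and no in general (Florence \cite{Fl}, Parimala \cite{Pa}). The main theorem of \cite{BGL}, Theorem 4.5.3 there, gives counterexamples among the varieties $X$: for a suitable octonion algebra and a suitable type over $K=k((t))$, the variety $X$ has points over a quadratic and over a cubic extension of $K$, but none over $K$. We reprove it under the same hypotheses as Theorem \ref{theo_cycle}.

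The proof in \cite{BGL} is cohomological. It combines a refinement of Steinberg's theorem on rational conjugacy classes, Kottwitz's embedding theorem, a comparison of the maps $H^1(K,T)\to H^1(K,G)$ for tori of the same type, a localization sequence for $H^1(K,T)$, and the vanishing of the cohomology of a cocharacter lattice. None of these is needed here. The algebra is $C=Q_K\oplus Q_Ka$, with $Q$ a quaternion division algebra over $k$. Its norm has even valuation on the first summand and odd valuation on the second. A torus of the prescribed type would give a subspace of dimension $6$ on which the valuation of the norm has constant parity. Such a subspace meets both summands, because $6+4>8$, and this is absurd. The quadratic and cubic points come from two explicit tori.

The subspace of dimension $6$ is provided by Lemma \ref{lem_trace}. That lemma has a converse (Proposition \ref{prop_criterion}), from which the criterion \cite[prop. 5.2.6]{BGL} follows without the results of Haile, Knus, Rost and Tignol \cite{HKRT}, and also in characteristic $3$. Over a number field, the Hasse principle for $X$ then reduces to the Hasse--Minkowski theorem.

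\medskip

The paper is organized as follows. Section \ref{sec_octonions} recalls the standard facts on octonions that we use and describes the type of a torus. The main theorem is proved in section \ref{sec_embed}. Sections \ref{sec_hermitian} and \ref{sec_hasse}, on which that proof does not depend, treat the embedding criterion and number fields.

\medskip

The occurrence of trace forms in this problem is not new. In characteristic $\neq 2$, Lemma \ref{lem_trace} is a case of the description of tori in orthogonal groups \cite[prop. 3.3]{BCM}. A hermitian version of Proposition \ref{prop_criterion} is \cite[prop. 5.2.2]{BGL}, and Fiori \cite{Fi} found it independently for number fields and their completions; see also Hooda \cite{H}. The argument closest to ours is in \cite[\S 3]{BGL2}, where Beli, Gille and Lee evaluate their criterion over certain Laurent series fields to exclude a \emph{ramified} cubic extension. What we add is the direct derivation of the trace form from the weight spaces, in every characteristic, and the dimension count which replaces the cohomological argument. Statements of \cite{BGL} are numbered as in the arXiv version; none of them is used in our proofs.

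\section{Generalities on octonion algebras}\label{sec_octonions}

The characteristic of $k$ is arbitrary. We write $b_C$ for the polar form of $N_C$; it is nondegenerate. The facts recalled in \S\ref{sub_split} and \S\ref{sub_double} are in \cite[chap. 1 and 2]{SV} and \cite[\S 33]{KMRT}.

\subsection{The split algebra and its weights}\label{sub_split}

If $N_C$ is isotropic, then $C$ is split, that is, isomorphic to Zorn's algebra. This is $k\oplus k^3\oplus k^3\oplus k$, with norm $N(\alpha,u,v,\beta)=\alpha\beta-u\cdot v$, in which the product of $(\alpha,u,v,\beta)$ and $(\alpha',u',v',\beta')$ is
\[
(\alpha\alpha'+u\cdot v',\ \ \alpha u'+\beta'u-v\times v',\ \ \alpha'v+\beta v'+u\times u',\ \ \beta\beta'+v\cdot u').
\]
The group $\SL_3$ embeds in its automorphism group by
\begin{equation}\label{eq_sl3}
g.(\alpha,u,v,\beta)=(\alpha,\ gu,\ {}^t\!g^{-1}v,\ \beta).
\end{equation}
The diagonal torus of $\SL_3$ is maximal in this group of type $G_2$. Its nonzero weights are $\pm\chi_1,\pm\chi_2,\pm\chi_3$, with $\chi_1+\chi_2+\chi_3=0$, and they are the short roots.

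Now let $C$ be any octonion algebra and $T$ a maximal $k$-torus of $G=\Aut(C)$. Over $k_s$ the algebra splits and all maximal tori are conjugate, so $(C,T)$ becomes the couple just described. If $S$ denotes the set of short roots of $T$, we therefore have
\begin{equation}\label{eq_weights}
C\otimes_kk_s=(C^T\otimes_kk_s)\oplus\bigoplus_{\chi\in S}C_\chi ,
\end{equation}
where the fixed subalgebra $C^T$ has dimension $2$ and each weight space $C_\chi$ is a line. The norm vanishes on each $C_\chi$, and $C_\chi$ is orthogonal to every summand of \eqref{eq_weights} except $C_{-\chi}$.

\subsection{Doubling}\label{sub_double}

For a quaternion algebra $Q$ and $c\in k^\times$, the Cayley--Dickson double $C(Q,c)=Q\oplus Qa$ is an octonion algebra with norm
\[
N_C(x+ya)=N_Q(x)-c\,N_Q(y)\qquad (x,y\in Q).
\]
The group $\SL_1(Q)\times\SL_1(Q)$ acts on it by automorphisms, with kernel $\mu_2$, through
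\begin{equation}\label{eq_so4}
(g_1,g_2).(x+ya)=g_1xg_1^{-1}+(g_2\,y\,g_1^{-1})\,a .
\end{equation}

\subsection{The type of a maximal torus}\label{sub_type}

The six short roots form a regular hexagon. It contains two \emph{triangles} $\pm\{\chi_1,\chi_2,\chi_3\}$ and three \emph{pairs} $\{\pm\chi_i\}$. Let $\Delta$ be the set of triangles and $P$ the set of pairs. Each triangle meets each pair in one root, so $S=\Delta\times P$. The automorphism group of the root system, which is its Weyl group $W_0$, is thus identified with $\Sym(\Delta)\times\Sym(P)=\ZZ/2\ZZ\times S_3$. The element $-1$ exchanges the triangles and fixes the pairs.

The torus $T$ has \emph{type} $(k',l)$ if there are isomorphisms of $\Gamma_k$-sets
\[
\Delta\cong\Hom_{k\text{-alg}}(k',k_s),\qquad P\cong\Hom_{k\text{-alg}}(l,k_s).
\]
Put $l'=k'\otimes_kl$, and let $z\mapsto\bar z$ be the involution of $l'$ induced by the conjugation of $k'$. These isomorphisms give a bijection $\chi\mapsto\rho_\chi$ from $S$ onto $\Hom_{k\text{-alg}}(l',k_s)$ such that
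\begin{equation}\label{eq_rho}
\rho_{\gamma\chi}=\gamma\circ\rho_\chi,\qquad \rho_{-\chi}(z)=\rho_\chi(\bar z)\qquad(\gamma\in\Gamma_k,\ z\in l').
\end{equation}

A couple $(k',l)$ defines a twisted root datum $\underline{\Psi}_{(k',l)}$. Lee's variety $X=\mathcal{E}(G,\underline{\Psi}_{(k',l)})$ parametrizes the embeddings in $G$ of the torus of this datum which identify it with the root datum of $G$. It is a homogeneous space under $G$ whose geometric stabilizers are maximal tori \cite[\S 1]{Le}. We need only the following restatement of its definition: for a field extension $F/k$, the set $X(F)$ is nonempty if and only if $G_F$ has a maximal $F$-torus of type $(k'\otimes_kF,\,l\otimes_kF)$.

\begin{remark}
Our factor $S_3$ is the Weyl group of the long roots, as in \cite[\S 5]{BGL}. One can instead generate $S_3$ by the reflections in the short roots, as in \cite[\S 3.3]{BGL}. This adds the discriminant of $l$ to the class of $k'$. In Theorem \ref{theo_cycle} that discriminant is trivial, so both conventions give the same variety.
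\end{remark}

\section{Embedding a torus in a group of type $G_2$}\label{sec_embed}

\subsection{A necessary condition}

For a couple $(k',l)$ and $\lambda\in l^\times$, we define a quadratic form of dimension $6$ over $k$ by
\[
q_\lambda(z)=\Tr_{l/k}(\lambda z\bar z)\qquad(z\in l').
\]
For $y\in(l')^\times$ we have $q_{\lambda y\bar y}(z)=q_\lambda(yz)$. So multiplying $\lambda$ by a norm from $l'$ does not change the isometry class of $q_\lambda$.

\begin{lemma}\label{lem_trace}
Let $T$ be a maximal $k$-torus of $G$ of type $(k',l)$, and let $E$ be the orthogonal complement of $C^T$ in $C$. Then the restriction of $N_C$ to $E$ is isometric to $q_\lambda$ for some $\lambda\in l^\times$.
\end{lemma}

\begin{proof}
We have $E\otimes_kk_s=\bigoplus_{\chi\in S}C_\chi$. Let $z\in l'$ act on $C_\chi$ by the scalar $\rho_\chi(z)$. Since $\gamma(C_\chi)=C_{\gamma\chi}$, this action commutes with $\Gamma_k$ by \eqref{eq_rho}, so it makes $E$ an $l'$-module. Each homomorphism $l'\to k_s$ occurs in $E\otimes_kk_s$ exactly once. Hence $E$ has dimension one over each field factor of $l'$, and is free of rank one.

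Let $e$ be a generator of $E$ and write $e=\sum e_\chi$ with $0\neq e_\chi\in C_\chi$. As $\gamma(e_\chi)=e_{\gamma\chi}$, the map
\[
P\to k_s^\times,\qquad \{\pm\chi\}\mapsto b_C(e_\chi,e_{-\chi})
\]
is $\Gamma_k$-equivariant. It is therefore given by an element $\lambda\in l^\times$, that is, $b_C(e_\chi,e_{-\chi})=\rho_\chi(\lambda)$ for all $\chi$. For $z\in l'$ we get
\[
N_C(z.e)=\sum_{\{\pm\chi\}\in P}\rho_\chi(z)\,\rho_{-\chi}(z)\,b_C(e_\chi,e_{-\chi})
=\sum_{\{\pm\chi\}\in P}\rho_\chi(\lambda z\bar z)=q_\lambda(z).\qedhere
\]
\end{proof}

\subsection{Two explicit tori}

Both constructions below are classical.

\begin{lemma}\label{lem_tori}
{\rm (1)} If $C$ is split, then $G$ has a maximal $k$-torus of type $(k\times k,\,l)$ for every cubic \'etale algebra $l$.

\smallskip

\noindent{\rm (2)} If $C=C(Q,c)$ and $k'$ is a quadratic \'etale subalgebra of $Q$, then $G$ has a maximal $k$-torus of type $(k',k^3)$.
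\end{lemma}

\begin{proof}
(1) Embed the norm one torus $R^1_{l/k}(\GG_m)$ in $\SL(l)\cong\SL_3$, hence in $G$ by \eqref{eq_sl3}. Its three weights on $l\cong k^3$ form a triangle. This triangle is stable under $\Gamma_k$, and isomorphic to $\Hom_{k\text{-alg}}(l,k_s)$ as a $\Gamma_k$-set.

\smallskip

\noindent(2) Put $U=R^1_{k'/k}(\GG_m)\subset\SL_1(Q)$. By \eqref{eq_so4}, the image $T$ of $U\times U$ in $G$ is a torus of rank $2$. The group $\Gamma_k$ acts on the characters of $U\times U$, hence on those of $T$, by the scalars $\pm1$ given by the quadratic character of $k'$. So it fixes the pairs, and permutes the triangles through that character.
\end{proof}

\subsection{The cubic field case}

We can now prove the main theorem, \cite[th. 4.5.3]{BGL}.

\begin{theorem}[Beli--Gille--Lee]\label{theo_cycle}
Let $k$ be a field, $Q$ a quaternion division $k$-algebra, $k'\subset Q$ a quadratic \'etale subalgebra and $l/k$ a cubic Galois field extension. Put $K=k((t))$, $K'=k'((t))$, $L=l((t))$ and $C=C(Q_K,t)$. Let $X$ be the $K$-variety of embeddings of type $(K',L)$ in $G=\Aut(C)$. Then
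\[
X(K')\neq\emptyset,\qquad X(L)\neq\emptyset,\qquad X(K)=\emptyset .
\]
In particular, $X$ has a zero-cycle of degree one and no rational point.
\end{theorem}

\begin{proof}
The algebra $C_{K'}$ contains $K'\otimes_KK'\cong K'\times K'$, so it is split. Over $K'$ the type becomes $(K'\times K',\,L\otimes_KK')$, and Lemma \ref{lem_tori}.(1) gives $X(K')\neq\emptyset$. Over $L$ the type becomes $(K'\otimes_KL,\,L^3)$, because $L/K$ is Galois. Since $K'\otimes_KL\subset Q_L$, Lemma \ref{lem_tori}.(2) gives $X(L)\neq\emptyset$.

\smallskip

To prove that $X(K)=\emptyset$, we use a familiar observation, the easy part of Springer's theorem on complete fields:

\smallskip

\noindent$(*)$ \emph{If $q$ is an anisotropic quadratic form over $k$, then the values of $q_K$ at nonzero vectors are nonzero and have even valuation.}

\smallskip

\noindent Indeed, if $x=t^r(x_0+tx_1+\cdots)$ with $x_0\neq0$, the leading term of $q(x)$ is $t^{2r}q(x_0)$.

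Apply $(*)$ to $N_Q$. Since $N_C(x+ya)=N_Q(x)-tN_Q(y)$, the norm $N_C$ has even valuation on $Q_K\setminus\{0\}$ and odd valuation on $Q_Ka\setminus\{0\}$, and it is anisotropic.

Suppose that $G$ has a maximal $K$-torus of type $(K',L)$. By Lemma \ref{lem_trace}, there is a subspace $E\subset C$ of dimension $6$ with $N_C|_E\cong q_\lambda$ for some $\lambda\in L^\times$. As $l$ is a field, we can write
\[
\lambda=t^m\lambda_0\,w,\qquad m\in\ZZ,\quad \lambda_0\in l^\times,\quad w\in 1+t\,l[[t]].
\]
The factor $w$ is a norm from $K'\otimes_KL$. To see this, choose $\theta\in k'$ of trace $1$. The norm of $1+s\theta$ is $1+s+\theta\bar\theta s^2$, and by Hensel's lemma this equals $w$ for some $s\in t\,l[[t]]$. Hence
\[
N_C|_E\cong t^m\,(q_{\lambda_0})_K ,
\]
where $q_{\lambda_0}$ is the $k$-form attached to $(k',l)$ and $\lambda_0$. This $k$-form is anisotropic because $N_C$ is. By $(*)$, the valuation of $N_C$ on $E\setminus\{0\}$ is always congruent to $m$ modulo $2$.

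But $E$ has codimension $2$ in $C$, so it contains a nonzero vector of $Q_K$ and a nonzero vector of $Q_Ka$. Thus $m$ is both even and odd, a contradiction.
\end{proof}

\begin{remarks}
(a) The proof that $X(K)=\emptyset$ applies to every quadratic \'etale $k$-algebra $k'$ and every separable cubic field extension $l/k$. The hypotheses that $k'\subset Q$ and that $l/k$ is Galois serve only to produce the two points.

\smallskip

\noindent(b) The theorem also holds with $k(t)$, $k'(t)$, $l(t)$ in place of $K$, $K'$, $L$. The two points are constructed in the same way, and a point over $k(t)$ would give one over $k((t))$. For instance, one may take $k=\QQ$, $Q=(-1,-1)$, $k'=\QQ(\sqrt{-1})$ and $l=\QQ(\cos\frac{2\pi}{7})$.
\end{remarks}

\section{\'Etale cubic algebras and hermitian forms}\label{sec_hermitian}

\subsection{Hermitian forms and octonions}\label{sub_jacobson}

Let $k'/k$ be a separable quadratic field extension. We use two results of Jacobson.

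\smallskip

\noindent(J1) Suppose that $k'\subset C$, and let $E$ be its orthogonal complement. Left multiplication makes $E$ a $k'$-vector space of dimension $3$, carrying a nondegenerate hermitian form $h$ with $h(x,x)=N_C(x)$. The group $\SU(E,h)$, acting trivially on $k'$, acts on $C=k'\oplus E$ by algebra automorphisms. See \cite[\S 5]{J2}, and \cite[\S 6]{KPS} for arbitrary characteristic.

\smallskip

\noindent(J2) Two nondegenerate hermitian forms for $k'/k$ are isometric if their quadratic forms $x\mapsto h(x,x)$ are isometric \cite{J1}. The usual proof works in every characteristic: choose in each space a vector with the same nonzero value, split off the $k'$-lines they span, apply Witt cancellation \cite[th. 8.4]{EKM} to the quadratic forms, and conclude by induction.

\subsection{Embedding maximal tori}

We write $n_{k'/k}$ for the norm form of $k'$.

\begin{proposition}\label{prop_criterion}
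Let $C$ be an octonion algebra over any field $k$, and let $k'$ and $l$ be a quadratic and a cubic \'etale $k$-algebra. The following are equivalent:

\smallskip

{\rm (i)} $G=\Aut(C)$ has a maximal $k$-torus of type $(k',l)$;

\smallskip

{\rm (ii)} $N_C\cong n_{k'/k}\perp q_\lambda$ for some $\lambda\in l^\times$.
\end{proposition}

\begin{proof}
(i)$\implies$(ii). By Lemma \ref{lem_trace}, it suffices to show that $C^T\cong k'$. In Zorn's algebra, the primitive idempotents of $C^T\otimes_kk_s\cong k_s\times k_s$ are $(1,0,0,0)$ and $(0,0,0,1)$. Left multiplication by either of them is the identity on the weight spaces of one triangle and zero on those of the other. This gives a $\Gamma_k$-equivariant bijection from the set of primitive idempotents onto $\Delta$, so $C^T\cong k'$.

\smallskip

\noindent(ii)$\implies$(i). If $k'=k\times k$, then $N_C$ is isotropic and Lemma \ref{lem_tori}.(1) applies. Assume that $k'$ is a field, and let $f:k'\oplus l'\to C$ be an isometry as in (ii). Left multiplication by $f(1)^{-1}$ is an isometry of $C$, so we may assume that $f(1)=1$. For $\theta\in k'\setminus k$, the element $f(\theta)$ then has the same trace and norm as $\theta$, so it satisfies the same quadratic equation. Hence $f$ embeds $k'$ in $C$ as a subalgebra, and the norm on its orthogonal complement $E$ is isometric to $q_\lambda$.

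The hermitian form $h_\lambda(x,y)=\Tr_{l'/k'}(\lambda x\bar y)$ on $l'$ satisfies $h_\lambda(x,x)=q_\lambda(x)$. By (J2) we may identify the space $(E,h)$ of (J1) with $(l',h_\lambda)$. The $k$-group
\[
T=\{\,z\in l'\ \mid\ z\bar z=1,\ \ N_{l'/k'}(z)=1\,\}
\]
acts on $l'$ by multiplication, and so embeds in $\SU(E,h)\subset G$.

Over $k_s$, use the six coordinates $\rho(z)$, where $\rho$ runs over $\Hom_{k\text{-alg}}(l',k_s)$. The first equation of $T$ says that any two coordinates with the same restriction to $l$ have product $1$. The second says that any three coordinates with the same restriction to $k'$ have product $1$. Thus $T$ is a torus of rank $2$. The six coordinates are its nonzero weights on $C$, the pairs are indexed by $\Hom_{k\text{-alg}}(l,k_s)$, and the triangles by $\Hom_{k\text{-alg}}(k',k_s)$. Its type is $(k',l)$.
\end{proof}

Assume from now on that the characteristic is not $2$. Let $d,\delta\in k^\times$ represent the discriminants of $k'$ and $l$, and write $\pf{d}=\langle1,-d\rangle$. For $\mu\in l^\times$, let $t_{l/k}\langle\mu\rangle$ be the form $x\mapsto\Tr_{l/k}(\mu x^2)$ on $l$. Its determinant is $\delta N_{l/k}(\mu)$. Writing $z=x+y\sqrt d$ with $x,y\in l$, we find $q_\mu\cong\pf{d}\otimes t_{l/k}\langle\mu\rangle$. Condition (ii) therefore asks for $\mu\in l^\times$ such that
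\begin{equation}\label{eq_odd}
N_C\cong\pf{d}\otimes\bigl(\langle1\rangle\perp t_{l/k}\langle\mu\rangle\bigr).
\end{equation}

\begin{corollary}\label{cor_criterion}
The group $G$ has a maximal $k$-torus of type $(k',l)$ if and only if there are $b,c\in k^\times$ and $\lambda\in l^\times$ such that $N_C\cong\pf{d,b,c}$, $N_{l/k}(\lambda)\in k^{\times2}$ and
\[
\pf{d}\otimes\langle\delta\rangle\, t_{l/k}\langle\lambda\rangle\cong\pf{d}\otimes\langle-b,-c,bc\rangle .
\]
\end{corollary}

\begin{proof}
These conditions give \eqref{eq_odd} with $\mu=\delta\lambda$. Conversely, assume \eqref{eq_odd} and put $\varepsilon=\delta N_{l/k}(\mu)$. The Clifford invariant of the right hand side is the class of the quaternion algebra $(d,\varepsilon)$. It is trivial because $N_C$ is a $3$-fold Pfister form, so $\varepsilon$ is a norm from $k'$. Replacing $\mu$ by $\varepsilon\mu$ thus preserves \eqref{eq_odd}, and makes the determinant of $t_{l/k}\langle\mu\rangle$ a square. Then $t_{l/k}\langle\mu\rangle\cong\langle-b,-c,bc\rangle$ for some $b,c\in k^\times$, and $\lambda=\mu/\delta$ has the required properties.
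\end{proof}

\begin{remark}
An octonion algebra is determined by its norm. So $N_C\cong\pf{d,b,c}$ means that $C$ is the algebra attached to the hermitian form $\langle-b,-c,bc\rangle$ for $k'/k$. The corollary is therefore \cite[prop. 5.2.6]{BGL}, where characteristic $3$ is excluded.
\end{remark}

\section{Hasse principle}\label{sec_hasse}

Let $k$ be a number field, and let $\Sigma$ be the set of real places at which $C$ is not split. We recover \cite[prop. 6.1 and cor. 6.3]{BGL}.

\begin{sproposition}
Let $X$ be the variety of embeddings of type $(k',l)$ in $G$. The following are equivalent:

\smallskip

{\rm (i)} $X(k)\neq\emptyset$;

\smallskip

{\rm (ii)} $X(k_v)\neq\emptyset$ for every place $v$;

\smallskip

{\rm (iii)} $d<0$ and $\delta>0$ at every $v\in\Sigma$.
\end{sproposition}

\begin{proof}
Clearly (i) implies (ii). Assume (ii) and let $v\in\Sigma$. Then $N_C$ is positive definite at $v$, and by \eqref{eq_odd} over $k_v$ so are $\pf{d}$ and some form $t_{l\otimes k_v/k_v}\langle\mu\rangle$. Such a trace form is indefinite on any complex factor of $l\otimes_kk_v$. Hence $d<0$ and $l\otimes_kk_v\cong\RR^3$, which is (iii).

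Assume (iii). By weak approximation, choose $\nu\in l^\times$ with signs $(+,+,+)$ above each $v\in\Sigma$, and with signs $(+,-,-)$ above each other real place $v$ such that $l\otimes_kk_v\cong\RR^3$. Put $\mu=\delta N_{l/k}(\nu)\,\nu$. It has the same signs as $\nu$ above all these places, and $t_{l/k}\langle\mu\rangle$ has square determinant. The right hand side of \eqref{eq_odd} is then a $3$-fold Pfister form, positive definite at the places of $\Sigma$ and indefinite at all other real places. Like $N_C$, it is therefore isotropic, hence hyperbolic, at every place outside $\Sigma$. The Hasse--Minkowski theorem gives \eqref{eq_odd} over $k$, and Proposition \ref{prop_criterion} gives (i).
\end{proof}

\end{document}
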